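\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dom}{\mathbb{D}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\CeqP}{\mathrm{C}_{=}\mathrm{P}}
\newcommand{\GapP}{\mathrm{GapP}}
\newcommand{\SharpP}{\#\mathrm{P}}
\newcommand{\GI}{\mathrm{GI}}
\newcommand{\vars}{\operatorname{vars}}
\newcommand{\cnt}{\operatorname{cnt}}
\newcommand{\scnt}{\operatorname{scnt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rel}[1]{\mathrm{#1}}
\newcommand{\Val}{\rel{Val}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fn}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\title{A Dichotomy for Bag Equivalence of Conjunctive Queries\\ Modulo Built-In Predicates}
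\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two conjunctive queries are equivalent under bag semantics exactly if they are isomorphic. This fails once the queries may contain comparisons such as $x\neq y$ or $x<y$. The complexity of the resulting equivalence problem has been open since 1998. The best known lower bound was graph isomorphism and the best known upper bound was $\mathrm{coNP}^{\SharpP}$.

We prove that the problem is $\CeqP$-complete, so it lies outside the polynomial hierarchy unless the hierarchy collapses. The lower bound is one side of a dichotomy for arbitrary sets of built-in predicates over an infinite domain. If the set is convex, then equivalence is isomorphism of normal forms. Otherwise, equivalence is $\CeqP$-hard, already for Boolean queries over two fixed relations. The matching upper bound extends to unions of queries and to linear rational or integer arithmetic. In particular, every combination of comparison types yields a problem that is complete for graph isomorphism or for $\CeqP$. The same holds for bag-set semantics and for provenance polynomials.
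\end{abstract}

\section{Introduction}\label{sec:intro}

Relational database systems keep duplicates by default, and aggregates such as \texttt{COUNT} make them visible in the result. An optimizer, or a tool that certifies query rewritings~\cite{Ding26}, may therefore exchange two queries only if they return every tuple with the same multiplicity on every database. This is called \emph{bag equivalence}. For conjunctive queries, i.e., select-project-join queries whose conditions are equalities, Chaudhuri and Vardi~\cite{CV93} showed that bag equivalence is isomorphism. Hence it is complete for $\GI$, the class of problems that reduce to graph isomorphism.

Queries usually contain comparisons as well, and then equivalent queries need not be isomorphic. Nutt, Sagiv, and Shurin~\cite{NSS98,CNS07} gave a decision procedure in polynomial space. Chen and Green~\cite{CG11} singled out the gap between $\GI$ and PSPACE as an open problem, and the upper bound was lowered to $\mathrm{coNP}^{\SharpP}$. The recent study of Badia et al.~\cite{Badia26} records no better bounds, even if $\neq$ is the only comparison, and leaves the same question open for provenance polynomials.

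In this paper, we settle the problem and determine which built-in predicates make it hard. First, we show that equivalence belongs to the exact counting class $\CeqP$, also for unions and linear arithmetic. Second, we show that the isomorphism criterion survives if the predicates are \emph{convex}, i.e., if a conjunction of atoms entails a disjunction of atoms only if it entails one of them. Third, we show that \emph{every} failure of convexity makes equivalence $\CeqP$-hard. This is the main contribution. It makes no assumption on the predicates, not even computability.

For instance, the two tests $x<0$ and $x\geq 0$ suffice for hardness, and so does $x\neq y$ alone. Unless the polynomial hierarchy collapses, no proof system has polynomial-size proofs for all equivalences between such queries, nor for all inequivalences. Comparisons also reverse the relation between the two usual semantics. Without them, set equivalence is NP-complete and bag equivalence is only $\GI$-complete. With them, set equivalence is in $\Pi_2^p$ and bag equivalence is $\CeqP$-complete.

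The lower bound faces two obstacles. A single conjunctive query can multiply conditions, but it has no operator for adding or subtracting them. Moreover, the two queries of a yes-instance must agree exactly on \emph{all} databases, including those that encode nothing meaningful. We deal with both by an algebraic identity. A failure of convexity is a linear dependency between constraints. The symmetries of a query body compute determinants, and these turn the dependency into sums of our choice. Further symmetries contract the sums along a tensor network. In the end, the difference of the two queries is the value of the network times a nonzero function of the database.

\runin{Related Work:}
Set equivalence of conjunctive queries is NP-complete~\cite{CM77}, and containment with comparisons is $\Pi_2^p$-complete~\cite{Klug88,vdM97}. Bag \emph{containment} with $\neq$ is undecidable~\cite{JKV06}. For bag equivalence with comparisons, the closest results are the characterizations in~\cite{NSS98,CNS07} and the bounds in~\cite{CG11,Badia26}. Chen and Green place the problem in $\Pi_2^p$ for queries of polynomially bounded symmetry degree; the bodies of our queries have exponentially many symmetries. Decidability for count queries with negation is shown in~\cite{CSN05}. Small test databases are studied in~\cite{Cohen26} for queries that mix set and bag semantics, and small families of them in~\cite{SC26} for set containment. Comparing the clique counts of two graphs is known to be $\CeqP$-complete~\cite{BCGR19}. There, the input consists of two databases rather than two queries.

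We use several known ideas. Convexity comes from the combination of decision procedures~\cite{NO79}. Our treatment of convex predicates adapts the arguments of Lov\'asz~\cite{Lovasz67} and of~\cite{CV93}. The upper bound combines finite sets of representative values~\cite{Klug88} with the standard sum-of-squares argument for $\GapP$ functions~\cite{FFK94}. The lower bound uses a parity twist in the manner of Cai, F\"urer, and Immerman~\cite{CFI92}, an instance of Schur orthogonality, and the well-known encoding of counting problems by tensors, see e.g.~\cite{DHM02}.

Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:dichotomy} presents the dichotomy and the constructions behind it. Section~\ref{sec:applications} applies it to comparisons, arithmetic, provenance, and negation, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelims}

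\runin{Constraint Languages:}
A \emph{constraint language} $\Gamma$ is a set of predicates with a fixed interpretation over an infinite domain $\Dom$. It always contains equality. A \emph{$\Gamma$-atom} applies a predicate from $\Gamma$ to variables, which need not be distinct. A \emph{constraint} is a finite conjunction of $\Gamma$-atoms, and $\top$ is the empty conjunction. We identify a constraint over $\ell$ variables with its indicator function $\Dom^\ell\to\{0,1\}$. Constants are modeled by unary predicates $x=c$. All linear algebra is over $\Rat$.

\begin{definition}[Convexity]
$\Gamma$ is \emph{convex} if, for every constraint $\varphi$ and all $\Gamma$-atoms $A_1,\dots,A_m$ with $m\geq1$, the entailment $\varphi\models A_1\vee\dots\vee A_m$ implies $\varphi\models A_i$ for some $i$.
\end{definition}

\runin{Queries and Bag Semantics:}
A \emph{query} over $\Gamma$ has the form $Q(\bar x)\leftarrow B\parallel\varphi$. Its \emph{head} $\bar x$ is a tuple of variables, its \emph{body} $B$ is a nonempty finite multiset of relational atoms over variables, and $\varphi$ is a constraint. Every variable of $Q$ occurs in $B$. The query is \emph{Boolean} if $\bar x$ is empty. A \emph{valuation} of $Q$ is a map $h\colon\vars(Q)\to\Dom$ that satisfies $\varphi$, and $Q$ is \emph{satisfiable} if it has one. Atoms $x=y$ and $x=c$ can be removed by substitution, which gives the usual syntax with repeated variables and constants.

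A \emph{fact} is a relational atom over values from $\Dom$. A \emph{bag database} $D$ maps facts to $\Nat$ and has finite support. It is a \emph{set database} if it only takes the values $0$ and $1$. For a multiset $M$ of facts, $D(M)$ is the product of the numbers $D(a)$ for $a\in M$, with repetitions. The multiplicity of an answer $\bar a$ is
\[
Q(D)(\bar a)=\sum_{h\,:\,h\bar x=\bar a}D(hB),
\]
where $h$ ranges over valuations. A \emph{union} is a finite list of queries with heads of equal length, whose multiplicities are added. Two queries or unions are \emph{bag equivalent} if they agree on all bag databases, and \emph{bag-set equivalent} if they agree on all set databases. Statements that just say \emph{equivalence} hold for both notions.

\runin{Traces:}
The \emph{trace} of a valuation $h$ is the pair $(h\bar x,hB)$. Its \emph{set trace} is the same pair with duplicates removed from $hB$. Let $\cnt_Q(\tau)$ and $\scnt_Q(\tau)$ be the numbers of valuations with trace $\tau$ and with set trace $\tau$, respectively. They are finite because all variables occur in $B$. For a union, we add the numbers of its members. The following criterion is a standard consequence of viewing queries as polynomials, cf.~\cite{CNS07,GKT07}.

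\begin{lemma}\label{lem:traces}
Two unions $Q_1,Q_2$ are bag equivalent iff $\cnt_{Q_1}=\cnt_{Q_2}$. They are bag-set equivalent iff $\scnt_{Q_1}=\scnt_{Q_2}$.
\end{lemma}

\runin{Counting Classes:}
$\GapP$ consists of the differences of two $\SharpP$ functions. It is closed under subtraction, under multiplication, and under summation over all strings of polynomially bounded length~\cite{FFK94}. The class $\CeqP$ consists of the languages $\{w\mid f(w)=0\}$ with $f\in\GapP$. The polynomial hierarchy is contained in $\mathrm{P}^{\SharpP}$~\cite{Toda91}, and hence in $\mathrm{NP}^{\CeqP}$, since oracle answers can be guessed and checked. So the hierarchy collapses if it contains a $\CeqP$-hard problem. All our reductions are polynomial-time many-one reductions.

\section{The Convexity Dichotomy}\label{sec:dichotomy}

This section develops the following theorem. Normal forms and small test points are defined in the next two subsections.

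\begin{theorem}\label{thm:main}
Let $\Gamma$ be a constraint language.
\begin{enumerate}
\item[(i)] If $\Gamma$ is convex, then two satisfiable queries are equivalent iff their normal forms are isomorphic. If, in addition, $\Gamma$ has bounded arity, and satisfiability of constraints and entailment of atoms are decidable in polynomial time, then equivalence is $\GI$-complete.
\item[(ii)] If $\Gamma$ is not convex, then equivalence is $\CeqP$-hard. This holds for Boolean queries over two fixed relation symbols and a fixed finite subset of $\Gamma$.
\item[(iii)] If $\Gamma$ has small test points, then equivalence is in $\CeqP$. This holds for unions, with no bound on the arity of relations.
\end{enumerate}
\end{theorem}

A small example shows how comparisons create equivalences that isomorphism does not explain.

\begin{example}\label{ex:triangle}
Let $R(x,y)$ record a transfer between two accounts, where internal accounts have negative numbers. Consider
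\begin{align*}
Q_1()&\leftarrow R(x,y),R(y,z),R(z,x)\parallel x<0,\ y\geq0,\\
Q_2()&\leftarrow R(x,y),R(y,z),R(z,x)\parallel x\geq0,\ y<0.
\end{align*}
Both count round trips of three transfers. In $Q_1$ the first transfer leaves the bank, and in $Q_2$ it enters the bank. No rotation of the body maps one constraint to the other, so the queries are not isomorphic. But every round trip leaves the bank as often as it enters it, and its rotations use the same facts. Hence the queries are bag equivalent.
\end{example}

\subsubsection*{Normal Forms}

Given two satisfiable queries, let $\Delta\subseteq\Gamma$ consist of equality and the predicates that occur in either of them. The \emph{normal form} of each query is computed in two steps. We first merge any two variables whose equality is entailed by the constraint. We then replace the constraint by the set of all entailed $\Delta$-atoms over the remaining variables. For bag-set equivalence, we finally remove duplicates from the body. These steps preserve equivalence. An \emph{isomorphism} of normal forms is a bijection between their variables that maps head to head, body to body, and constraint to constraint.

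For convex $\Gamma$, a normal form has a valuation that falsifies all $\Delta$-atoms outside its constraint. The trace of this valuation describes the whole query, which leads to Theorem~\ref{thm:main}(i). In Example~\ref{ex:triangle} there is no such valuation, because $z$ has to satisfy $z<0$ or $z\geq0$.

\subsubsection*{From Test Points to an Upper Bound}

\begin{definition}[Small Test Points]
Suppose that predicates and values are encoded as strings, that the codes of values are unique and recognizable in polynomial time, and that atoms can be evaluated in polynomial time. Then $\Gamma$ has \emph{small test points} if there is a nondecreasing polynomial $q$ with the following property. For every finite $\Delta\subseteq\Gamma$ of encoding length $\|\Delta\|$ and every $\bar a\in\Dom^n$, some $\bar b\in\Dom^n$ of encoding length at most $q(n+\|\Delta\|)$ satisfies exactly the same $\Delta$-atoms as $\bar a$.
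\end{definition}

Under this condition, Lemma~\ref{lem:traces} only has to be checked on a set $\mathcal T$ of traces of polynomial length. There are exponentially many of them, but all checks together amount to the single equation
\begin{equation}\label{eq:squares}
\sum_{\tau\in\mathcal T}\bigl(\cnt_{Q_1}(\tau)-\cnt_{Q_2}(\tau)\bigr)^2=0 .
\end{equation}
Its left side is a $\GapP$ function, which gives Theorem~\ref{thm:main}(iii).

\subsubsection*{Linear Dependencies and Twin Queries}

The rest of this section concerns the lower bound. It uses non-convexity only through the next lemma.

\begin{lemma}\label{lem:dependency}
If $\Gamma$ is not convex, then there are $\ell\geq1$, $k\geq2$, constraints $\varphi_0,\dots,\varphi_k$ over $\ell$ variables, and nonzero rationals $c_1,\dots,c_k$ such that $\varphi_1,\dots,\varphi_k$ are linearly independent and
\begin{equation}\label{eq:dependency}
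\varphi_0=c_1\varphi_1+\dots+c_k\varphi_k .
\end{equation}
\end{lemma}

We fix such a dependency. In Example~\ref{ex:triangle}, it is $\top=(y<0)+(y\geq0)$. For disequalities, it is $\top=(y=y')+(y\neq y')$.

Our queries keep the relational structure apart from the constraints. A \emph{skeleton} is a finite nonempty set $S$ of relational atoms over variables that does not use the $(\ell+1)$-ary symbol $\Val$. Let $X\subseteq\vars(S)$ be a set of \emph{slots}, and let the \emph{labeling} $\lambda$ assign to each slot $s$ a constraint $\lambda_s$ over $\ell$ variables. With disjoint tuples $\bar y_s$ of $\ell$ fresh variables, we form the Boolean query
\[
Q[S,\lambda]()\;\leftarrow\; S\cup\{\Val(s,\bar y_s)\mid s\in X\}\;\parallel\;\bigwedge_{s\in X}\lambda_s(\bar y_s).
\]

\begin{definition}[Twins and Their Defect]
Let $S^+,S^-$ be isomorphic skeletons whose variables include $X$. Let $G^\pm$ be the set of isomorphisms from $S^\pm$ to $S^+$. The skeletons are \emph{twins} if every $g\in G^+\cup G^-$ maps $X$ onto $X$. The \emph{defect} of a labeling $\lambda$ is the following function of $b\in(\Dom^\ell)^X$:
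\[
F(b)=\sum_{g\in G^+}\prod_{s\in X}\lambda_s(b_{g(s)})-\sum_{g\in G^-}\prod_{s\in X}\lambda_s(b_{g(s)}).
\]
\end{definition}

\begin{lemma}\label{lem:defect}
Let $S^+,S^-$ be twins. If $F$ is identically zero, then $Q[S^+,\lambda]$ and $Q[S^-,\lambda]$ are bag equivalent. Otherwise, they are not even bag-set equivalent.
\end{lemma}

The lemma takes care of all databases at once, including those on which skeleton variables receive equal values.

\begin{example}\label{ex:determinant}
Example~\ref{ex:triangle} has an analogue for every non-convex language. Let $S^+$ and $S^-$ consist of the atoms $\rel{Alt}(s_{\pi(0)},\dots,s_{\pi(k)})$ for all even and all odd permutations $\pi$, respectively. Label $s_i$ with $\varphi_i$. The defect is $\det(\varphi_i(b_{s_j}))_{i,j}$, which vanishes by~\eqref{eq:dependency}. So the two queries are equivalent. An isomorphism of their normal forms would be an odd permutation on the slots and would preserve, for each slot $s$, the set of possible values of $\bar y_s$. This is impossible, since the $\varphi_i$ are satisfiable and pairwise distinct. Thus the criterion of Theorem~\ref{thm:main}(i) holds for convex languages only.
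\end{example}

\subsubsection*{From Determinants to Sums}

Let $\bu_0,\bu_1$ be the standard basis of $\Rat^2$. The space $V=\Rat^2\otimes\Rat^2\otimes\Rat^2$ has the basis $\bu_a=\bu_{a_1}\otimes\bu_{a_2}\otimes\bu_{a_3}$ for $a\in\{0,1\}^3$. The 16 vectors in $P=\{\pm\bu_a\mid a\in\{0,1\}^3\}$ are called \emph{positions}. A \emph{word} is a map $w\colon P\to\{0,\dots,k\}$. It stands for the conjunction
\[
\fn{w}(\beta)=\prod_{p\in P}\varphi_{w(p)}(\beta_p),\qquad \beta\in(\Dom^\ell)^P .
\]
For $p\in P$, the word $m_p$ has the letter $2$ at $p$ and the letter $1$ elsewhere. For $U\subseteq P$, the word $z_U$ has the letter $0$ on $U$ and the letter $1$ elsewhere.

If we expand $\fn{z_U}$ by~\eqref{eq:dependency}, we obtain a multiple of $\sum_{p\in U}\fn{m_p}$ and many other terms. We want to delete the other terms, and we want $\fn{m_{-p}}$ to act as $-\fn{m_p}$. So we collect the words that should vanish:
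\[
W_1=\{1,\dots,k\}^P\setminus\{m_p\mid p\in P\},\qquad
W_2=\{z_{\{p,-p\}}\mid p\in P\}.
\]
Enumerate $W=W_1\cup W_2$ as $w_1,\dots,w_d$, where $d=k^{16}-8$. For a function $f\colon(\Dom^\ell)^P\to\Rat$, define
\[
(\Theta f)(\beta_0,\dots,\beta_d)=\det
\begin{pmatrix}
f(\beta_0)&\cdots&f(\beta_d)\\
\fn{w_1}(\beta_0)&\cdots&\fn{w_1}(\beta_d)\\
\vdots&&\vdots\\
\fn{w_d}(\beta_0)&\cdots&\fn{w_d}(\beta_d)
\end{pmatrix}.
\]
The operator $\Theta$ is linear and maps $\fn{w}$ to zero for all $w\in W$. Under $\Theta$, the conjunction $\fn{z_U}$ behaves like a sum:

\begin{lemma}\label{lem:sum}
There is an injective linear map $\theta$ from $V$ to the functions of $(\beta_0,\dots,\beta_d)$ such that, for all $U\subseteq P$,
\[
\Theta\fn{z_U}=c_1^{|U|-1}c_2\cdot\theta\Bigl(\sum_{p\in U}p\Bigr).
\]
\end{lemma}

\subsubsection*{From Sums to Tensor Networks}

A \emph{network} $N$ has nodes $1,\dots,n$ with $n\geq1$. Each node $v$ has three ports and a table $T_v\colon\{0,1\}^3\to\{-1,0,1\}$. The set $E$ of edges is a perfect matching of the $3n$ ports, and it may join two ports of the same node. We write $e(v,j)$ for the edge at port $j$ of $v$. The \emph{value} of $N$ is
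\[
Z(N)=\sum_{a\in\{0,1\}^E}\ \prod_{v=1}^n T_v\bigl(a_{e(v,1)},a_{e(v,2)},a_{e(v,3)}\bigr).
\]

\begin{lemma}\label{lem:network}
Deciding whether $Z(N)=0$ is $\CeqP$-hard.
\end{lemma}

We identify $T_v$ with the vector $\sum_aT_v(a)\bu_a\in V$. It is the sum of the positions in $U_v=\{T_v(a)\bu_a\mid T_v(a)\neq0\}$.

We now build twins from $N$. Let $\Omega=\{\pm\bu_0,\pm\bu_1\}$ and $I=\{0,\dots,d\}$. There are four kinds of variables: edge variables $x_{e,\alpha}$ for $e\in E$ and $\alpha\in\Omega$; row variables $r_{v,i}$ for nodes $v$ and $i\in I$; slots $s_{v,i,p}$ for nodes $v$, $i\in I$, and $p\in P$; and parity variables $t_{v,\varepsilon}$ for $0\leq v\leq n$ and $\varepsilon=\pm1$. The set $S$ contains the following atoms, for all values of the indices and all permutations $\pi$ of $I$:
\begin{align}
&\rel{Opp}_e(x_{e,\alpha},\,x_{e,-\alpha}),\label{at:opp}\\
&\rel{Pos}_v(r_{v,i},\,x_{e(v,1),\alpha_1},\,x_{e(v,2),\alpha_2},\,x_{e(v,3),\alpha_3},\,s_{v,i,\alpha_1\otimes\alpha_2\otimes\alpha_3}),\label{at:pos}\\
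&\rel{Sgn}_v(t_{v-1,\varepsilon},\,r_{v,\pi(0)},\dots,r_{v,\pi(d)},\,t_{v,\varepsilon\sgn\pi}),\label{at:sgn}\\
&\rel{First}(t_{0,1}).\label{at:first}
\end{align}
The two skeletons differ in a single atom: $S^\pm=S\cup\{\rel{Last}(t_{n,\pm1})\}$. At node $v$, row $0$ carries the word $w_{v,0}=z_{U_v}$, and row $i\geq1$ carries the word $w_{v,i}=w_i$. Accordingly, $\lambda$ labels the slot $s_{v,i,p}$ with $\varphi_{w_{v,i}(p)}$.

The rows of a node can be permuted freely, and the parity variables record the product of the signs. This applies $\Theta$ at every node. The four variables of an edge have the eight symmetries of a square. Summing over them contracts the tensors at the two ends of the edge. The outcome is the following identity.

\begin{lemma}\label{lem:identity}
$S^+$ and $S^-$ are twins. The defect of $\lambda$ is $F=Z(N)\cdot F_0$ for a function $F_0$ that is not identically zero.
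\end{lemma}

So $Q[S^+,\lambda]$ and $Q[S^-,\lambda]$ are equivalent iff $Z(N)=0$. The number $d$ depends only on $\Gamma$, hence each node contributes a constant number of atoms. Encoding the skeletons as directed graphs then gives Theorem~\ref{thm:main}(ii).

\section{Applications}\label{sec:applications}

\runin{Comparisons and Linear Arithmetic:}
Let $\Dom$ be $\Rat$ or $\Int$, with numbers written in binary. \emph{Linear arithmetic} is the language of all linear equations, disequations, and strict and non-strict inequalities with rational coefficients.

\begin{lemma}\label{lem:arithmetic}
Linear arithmetic over $\Rat$ and over $\Int$ has small test points.
\end{lemma}

There are eight \emph{comparison types}: $x\neq y$, $x<y$, $x\leq y$, $x\neq c$, and the four \emph{bound types} $x<c$, $x\leq c$, $x>c$, $x\geq c$. For a set $\mathcal C$ of types, the language $\Gamma_{\mathcal C}$ contains $x=y$, $x=c$, and the predicates of the types in $\mathcal C$, for all constants $c\in\Dom$.

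\begin{corollary}\label{cor:types}
Equivalence of queries over $\Gamma_{\mathcal C}$ has the following complexity.
\begin{center}
\begin{tabular}{l|c|c}
$\mathcal C$ & over $\Rat$ & over $\Int$\\ \hline
empty & $\GI$-complete & $\GI$-complete\\
a single bound type & $\GI$-complete & $\CeqP$-complete\\
any other set & $\CeqP$-complete & $\CeqP$-complete
\end{tabular}
\end{center}
Over both domains, equivalence of queries and of unions is also $\CeqP$-complete for linear arithmetic and for each of the languages $\{=,\neq\}$, $\{=,<\}$, $\{=,\leq\}$, and $\{=,\ x<0,\ x\geq0\}$.
\end{corollary}

The corollary also classifies \texttt{GROUP BY} queries with \texttt{COUNT(*)}, since they return the answers of a query together with their multiplicities.

\runin{Provenance:}
The definition of $Q(D)$ makes sense for databases with values in any commutative semiring~\cite{GKT07}. Two examples are the provenance polynomials $\Nat[X]$ and their quotient $\mathrm{Trio}(X)$, in which exponents are dropped. Both contain $\Nat$. The next corollary settles the equivalence problems for queries and unions with $\neq$ that are left open in~\cite{Badia26}.

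\begin{corollary}\label{cor:semirings}
Over every commutative semiring that contains $\Nat$ as a subsemiring, equivalence coincides with bag equivalence. In particular, it is $\CeqP$-complete for queries and for unions with $\neq$ over $\Nat$, $\Nat[X]$, and $\mathrm{Trio}(X)$.
\end{corollary}

\runin{Negation:}
A query with \emph{safe negation} additionally has negated relational atoms, whose variables occur in the body. On a set database $D$, a negated atom $\neg a$ contributes the factor $1-D(ha)$ to the term of a valuation $h$. This is the usual bag-set semantics. It differs from the model-defining interpretations in~\cite{Badia26}, where true negative literals carry annotations of their own.

\begin{corollary}\label{cor:negation}
Bag-set equivalence of queries with safe negation is $\CeqP$-complete, with or without linear arithmetic. Negating a single unary relation suffices for hardness.
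\end{corollary}

\runin{A Single Test Database:}
For comparisons, test points can be chosen explicitly. The constants of the queries partition the domain into intervals, and a few representatives per interval suffice. This device is used for queries in~\cite{Klug88} and for Horn clauses with variable bounds in~\cite{Bromberger22}. Here it shows that a distinguishing database is easy to guess, although the two queries are hard to compare on it.

\begin{corollary}\label{cor:random}
Fix a bound on the arity of relations. Given two unions with comparisons that are not bag equivalent, a randomized polynomial-time algorithm outputs a bag database on which they differ with probability at least $1/2$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have shown that bag equivalence of conjunctive queries with comparisons is $\CeqP$-complete. More generally, the isomorphism criterion for bag equivalence extends to a set of built-in predicates exactly if that set is convex, and every other set makes the problem $\CeqP$-hard.

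The reduction uses gadgets of constant but very large size, which we have not tried to reduce. It relies on highly symmetric self-joins and does not suggest that typical queries are hard to compare. It would be useful to know which restrictions on self-joins lower the complexity, beyond those in~\cite{CG11}. Another direction is equivalence under integrity constraints, where the multiplicities of facts can no longer be chosen independently.

\section{Appendix}

\subsection{Proofs and Auxiliary Lemmas}

\subsubsection{Proof of Lemma~\ref{lem:traces}}

\begin{proof}
Grouping the valuations by their traces gives
\begin{equation}\label{eq:polynomial}
Q(D)(\bar a)=\sum_M\cnt_Q(\bar a,M)\,D(M).
\end{equation}
So equal counts imply bag equivalence. Conversely, fix $\bar a$ and a finite set $J$ of facts. On databases with support in $J$, the right side is a polynomial in the multiplicities. Its coefficients are the numbers $\cnt_Q(\bar a,M)$ for the multisets $M$ over $J$. Polynomials that agree on $\Nat^J$ have equal coefficients, and $J$ was arbitrary.

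For a set database $D$, viewed as a set of facts, we have $Q(D)(\bar a)=\sum_{M\subseteq D}\scnt_Q(\bar a,M)$. So equal counts imply bag-set equivalence. If the counts differ, choose $(\bar a,M)$ with different counts and inclusion-minimal $M$. Then the multiplicities of $\bar a$ differ on $D=M$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:dependency}}

\begin{proof}
Let $\varphi_0$ entail $A_1\vee\dots\vee A_m$ but no single $A_i$. Then $\varphi_0$ is satisfiable. View all these formulas as functions of the $\ell$ variables that occur in any of them. We have $\varphi_0\prod_i(1-A_i)=0$. Multiplying out shows that $\varphi_0$ lies in the span of the constraints $\varphi_0\wedge\bigwedge_{i\in J}A_i$ with $\emptyset\neq J\subseteq\{1,\dots,m\}$. Each of them defines a proper subset of the set defined by $\varphi_0$.

Choose a minimal subfamily $\varphi_1,\dots,\varphi_k$ whose span contains $\varphi_0$. By minimality, it is linearly independent and all coefficients are nonzero. Since $\varphi_0$ is nonzero and is not a multiple of the indicator function of a proper subset, $k\geq2$.
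\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:defect}}

\begin{proof}
Write $Q^\pm=Q[S^\pm,\lambda]$. For a bag database $D$,
\[
Q^\pm(D)=\sum_{h\colon\vars(S^\pm)\to\Dom}\ \sum_{b\in(\Dom^\ell)^X}D(hS^\pm)\prod_{s\in X}D\bigl(\Val(h(s),b_s)\bigr)\prod_{s\in X}\lambda_s(b_s),
\]
where only finitely many terms are nonzero. Fix $g\in G^\pm$ and change the summation variables from $h$ to $h\circ g$ and from $(b_s)_s$ to $(b_{g(s)})_s$. Since $gS^\pm=S^+$ and $g$ permutes $X$, we get
\[
Q^\pm(D)=\sum_{h\colon\vars(S^+)\to\Dom}\ \sum_{b}\omega(h,b)\prod_{s\in X}\lambda_s(b_{g(s)}),
\]
with $\omega(h,b)=D(hS^+)\prod_sD(\Val(h(s),b_s))$. This weight depends neither on $g$ nor on the sign. The skeletons are isomorphic, so $|G^+|=|G^-|>0$. Summing over $g$ and subtracting yields
\[
|G^+|\cdot\bigl(Q^+(D)-Q^-(D)\bigr)=\sum_{h,b}\omega(h,b)F(b).
\]
Hence $F=0$ implies bag equivalence.

Now let $F(b)\neq0$. Choose an injective map $h_0\colon\vars(S^+)\to\Dom$ and put
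\[
M=h_0S^+\cup\{\Val(h_0(s),b_s)\mid s\in X\}.
\]
Let $h$ be a valuation of $Q^\pm$ with set trace $((),M)$. It maps $S^\pm$ onto $h_0S^+$. Hence $g=h_0^{-1}\circ h$ maps $\vars(S^\pm)$ onto $\vars(S^+)$. These sets have equal size, so $g$ is a bijection and belongs to $G^\pm$. The only $\Val$-fact in $M$ with first argument $h(s)$ is $\Val(h_0(g(s)),b_{g(s)})$. Thus $h(\bar y_s)=b_{g(s)}$ for all slots $s$, and $\prod_s\lambda_s(b_{g(s)})=1$. Conversely, each $g\in G^\pm$ with this property determines exactly one valuation with set trace $((),M)$. Therefore
\[
\scnt_{Q^+}((),M)-\scnt_{Q^-}((),M)=F(b)\neq0,
\]
and Lemma~\ref{lem:traces} applies.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:sum}}

\begin{proof}
Products of linearly independent families of functions in disjoint variables are linearly independent. So the functions $\fn{w}$ with $w\in\{1,\dots,k\}^P$ form a basis of a space $L$ of dimension $k^{16}$.

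Expand $\fn{z_U}$ in this basis using~\eqref{eq:dependency}. The coefficient of $\fn{m_p}$ is $c_1^{|U|-1}c_2$ for $p\in U$ and $0$ for $p\notin U$. Hence
\begin{equation}\label{eq:expand}
\fn{z_U}-c_1^{|U|-1}c_2\sum_{p\in U}\fn{m_p}\ \in\ \operatorname{span}\{\fn{w}\mid w\in W_1\}.
\end{equation}
This includes $U=\emptyset$, where $z_U\in W_1$. Taking $U=\{p,-p\}$ shows that $\fn{m_p}+\fn{m_{-p}}$ lies in the span of $\fn{w_1},\dots,\fn{w_d}$. So these $d$ functions, together with the eight functions $\fn{m_{\bu_a}}$, span $L$. As $d+8=k^{16}$, they form a basis.

Define $\theta$ by $\theta(\bu_a)=\Theta\fn{m_{\bu_a}}$ and linearity. Since $\Theta$ annihilates $\fn{m_p}+\fn{m_{-p}}$, we have $\theta(p)=\Theta\fn{m_p}$ for all $p\in P$. Applying $\Theta$ to~\eqref{eq:expand} gives the claimed formula.

For injectivity, let $T=\sum_aT(a)\bu_a\neq0$ and $f=\sum_aT(a)\fn{m_{\bu_a}}$. Then $f,\fn{w_1},\dots,\fn{w_d}$ are linearly independent. Hence the vectors $(f(\beta),\fn{w_1}(\beta),\dots,\fn{w_d}(\beta))$ span $\Rat^{d+1}$ as $\beta$ varies. Some $d+1$ of them have a nonzero determinant, so $\theta(T)=\Theta f\neq0$.
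\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:network}}

\begin{proof}
Let $f\in\GapP$ and let $w$ be an input. The standard simulation of machines by circuits yields, in polynomial time, circuits $C_1,C_2$ with the same number $m$ of inputs such that $f(w)=\#C_1-\#C_2$. Here $\#C_i$ is the number of satisfying assignments. Define $C(y,0)=\neg C_1(y)$ and $C(y,1)=C_2(y)$. Then
\[
\sum_{x\in\{0,1\}^{m+1}}(-1)^{C(x)}=(2\#C_1-2^m)+(2^m-2\#C_2)=2f(w).
\]
Write $C$ with binary NAND gates, such that every input is read and the output is a gate.

Each gate becomes a node. Its table is the indicator of $a_3=\mathrm{NAND}(a_1,a_2)$, multiplied by $(-1)^{a_3}$ in the case of the output gate. Every input and every gate value corresponds to some number $r\geq1$ of ports of these nodes. For each such value, add $r$ nodes whose table is the indicator of $a_1=a_2=a_3$. Join their first ports to the $r$ ports in question. Join the second port of each new node to the third port of the next one, cyclically; for $r=1$ this is a loop.

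The nonzero terms of $Z(N)$ correspond bijectively to the inputs $x$ of $C$, and the term for $x$ is $(-1)^{C(x)}$. So $Z(N)=2f(w)$.
\end{proof}

\subsubsection{Auxiliary Lemmas for the Proof of Lemma~\ref{lem:identity}}

Let $H$ be the group of the eight signed $2\times2$ permutation matrices. On $\Omega$, they induce exactly the permutations that commute with negation. For $\sigma\in H^E$ and a node $v$, put
\[
\sigma^v=\sigma_{e(v,1)}\otimes\sigma_{e(v,2)}\otimes\sigma_{e(v,3)}.
\]
This is a linear map on $V$ that permutes $P$.

\begin{lemma}\label{lem:automorphisms}
The automorphisms of $S$ correspond bijectively to the pairs $(\sigma,\rho)$ with $\sigma\in H^E$ and $\rho=(\rho_1,\dots,\rho_n)$ a tuple of permutations of $I$. The automorphism for $(\sigma,\rho)$ maps $s_{v,i,p}$ to $s_{v,\rho_v(i),\sigma^vp}$. The set $G^\pm$ consists of the automorphisms with $\prod_v\sgn\rho_v=\pm1$.
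\end{lemma}

\begin{proof}
Let $g$ be an automorphism of $S$. By~\eqref{at:opp}, it permutes the variables of each edge $e$ and preserves opposite pairs. So $g(x_{e,\alpha})=x_{e,\sigma_e\alpha}$ for a unique $\sigma_e\in H$. By~\eqref{at:sgn}, $g(r_{v,i})=r_{v,\rho_v(i)}$ for a unique permutation $\rho_v$. In~\eqref{at:pos}, the first four arguments determine the last one, and every position has the form $\alpha_1\otimes\alpha_2\otimes\alpha_3$. This forces the stated action on slots.

By~\eqref{at:first}, $g$ fixes $t_{0,1}$. It therefore also fixes $t_{0,-1}$, the only other first argument of $\rel{Sgn}_1$. In~\eqref{at:sgn}, the last argument is determined by the others. Induction on $v$ gives $g(t_{v,\varepsilon})=t_{v,\varepsilon\chi_v}$, where $\chi_v=\prod_{u\leq v}\sgn\rho_u$.

Conversely, for any $(\sigma,\rho)$ these formulas define a bijection that preserves \eqref{at:opp}--\eqref{at:first}. The symbol $\rel{Last}$ does not occur in $S$. Hence $G^\pm$ consists of the automorphisms of $S$ that map $t_{n,\pm1}$ to $t_{n,1}$, i.e., of those with $\chi_n=\pm1$.
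\end{proof}

Let $K$ be the group of permutations of $P$ that commute with negation. It acts on words by $w\mapsto w\circ\gamma^{-1}$. This action maps $m_p$ to $m_{\gamma p}$ and $z_U$ to $z_{\gamma U}$, so it preserves $W_1$ and $W_2$. Let $\delta(\gamma)$ be the sign of the permutation that $\gamma$ induces on $W$. Then $\delta\colon K\to\{1,-1\}$ is a homomorphism.

\begin{lemma}\label{lem:signs}
$\prod_v\delta(\sigma^v)=1$ for every $\sigma\in H^E$.
\end{lemma}

\begin{proof}
For $\eta\in H$, the maps $\eta\otimes1\otimes1$, $1\otimes\eta\otimes1$, and $1\otimes1\otimes\eta$ are conjugate in $K$, by permutations of the three tensor factors. So $\delta$ takes the same value $\delta'(\eta)$ on all three. It follows that $\delta(\sigma^v)=\prod_{j=1}^3\delta'(\sigma_{e(v,j)})$. Every edge has two ports, so the product over all nodes is $\prod_e\delta'(\sigma_e)^2=1$.
\end{proof}

\begin{lemma}\label{lem:average}
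There is a nonzero tensor $Y\in V^{\otimes n}$ such that
\[
\sum_{\sigma\in H^E}\ \bigotimes_{v=1}^n\sigma^vT_v=4^{|E|}\,Z(N)\cdot Y .
\]
\end{lemma}

\begin{proof}
For $i,j,i',j'\in\{0,1\}$, the matrix entries of $H$ satisfy
\begin{equation}\label{eq:schur}
\sum_{\eta\in H}\eta_{ij}\,\eta_{i'j'}=
\begin{cases}4&\text{if }i=i'\text{ and }j=j',\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, for $i\neq i'$, negating row $i$ pairs each term with its negative. For $i=i'$ and $j\neq j'$, every term is zero. Finally, $\eta_{ij}^2=1$ for exactly four matrices.

The coordinates of $V^{\otimes n}$ are indexed by the maps $a$ from ports to $\{0,1\}$. Let $a|_v$ be the triple of values at the ports of $v$. Coordinate $a$ of the left side is
\[
\sum_{a'}\ \prod_vT_v(a'|_v)\prod_{\{o,o'\}\in E}\ \sum_{\eta\in H}\eta_{a(o)a'(o)}\,\eta_{a(o')a'(o')},
\]
where $a'$ also ranges over the maps from ports to $\{0,1\}$. Call such a map \emph{consistent} if it agrees on the two ports of every edge. By~\eqref{eq:schur}, the product over $E$ is $4^{|E|}$ if both $a$ and $a'$ are consistent, and $0$ otherwise. So the coordinate is $4^{|E|}Z(N)$ for consistent $a$, and $0$ otherwise. Let $Y$ have coordinate $1$ at the consistent maps and $0$ elsewhere.
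\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:identity}}

\begin{proof}
Since $n\geq1$ and $d\geq1$, Lemma~\ref{lem:automorphisms} shows that $G^-$ is nonempty and that all maps in $G^+\cup G^-$ permute the slots. So $S^+$ and $S^-$ are twins.

Let $b\in(\Dom^\ell)^X$. Write $b_{v,j,p}$ for its value at $s_{v,j,p}$, and let $\beta_{v,j}=(b_{v,j,p})_{p\in P}$. By Lemma~\ref{lem:automorphisms},
\[
F(b)=\sum_{\sigma\in H^E}\ \prod_{v=1}^n\ \sum_{\rho_v}\sgn\rho_v\prod_{i\in I}\ \prod_{p\in P}\varphi_{w_{v,i}(p)}\bigl(b_{v,\rho_v(i),\sigma^vp}\bigr).
\]
The product over $p$ equals $\fn{w_{v,i}\circ(\sigma^v)^{-1}}(\beta_{v,\rho_v(i)})$. Hence the sum over $\rho_v$ is
\[
\det\Bigl(\fn{w_{v,i}\circ(\sigma^v)^{-1}}(\beta_{v,j})\Bigr)_{i,j\in I}.
\]
Row $0$ of this matrix belongs to the word $z_{\sigma^vU_v}$. The other rows belong to $w_1,\dots,w_d$, reordered by a permutation of sign $\delta(\sigma^v)$. The positions in $\sigma^vU_v$ sum to $\sigma^vT_v$. By Lemma~\ref{lem:sum}, the determinant is therefore
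\[
\delta(\sigma^v)\,\kappa_v\cdot\theta(\sigma^vT_v)(\beta_{v,0},\dots,\beta_{v,d}),
\qquad\text{where }\kappa_v=c_1^{|U_v|-1}c_2\neq0 .
\]

Let $\theta_n$ be the linear map that sends $y_1\otimes\dots\otimes y_n\in V^{\otimes n}$ to the function $b\mapsto\prod_v\theta(y_v)(\beta_{v,0},\dots,\beta_{v,d})$. It is injective, because $\theta$ is injective and the factors depend on disjoint variables. Lemmas~\ref{lem:signs} and~\ref{lem:average} give
\[
F=\Bigl(\prod_v\kappa_v\Bigr)\,\theta_n\Bigl(\sum_\sigma\bigotimes_v\sigma^vT_v\Bigr)
=Z(N)\cdot4^{|E|}\Bigl(\prod_v\kappa_v\Bigr)\,\theta_n(Y).
\]
Since $Y\neq0$, the function that multiplies $Z(N)$ is not identically zero.
\end{proof}

\subsubsection{Auxiliary Lemma for the Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:digraph}
Twins whose relation symbols have positive arity can be transformed in polynomial time into twins over a single binary symbol, with the same slots and the same defect for every labeling.
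\end{lemma}

\begin{proof}
Number the pairs $(R,j)$ of a relation symbol and an argument position by $\nu(R,j)\in\{1,\dots,m\}$, in the same way for both skeletons. Replace each skeleton by a directed graph. Its vertices are the old variables, new vertices $o_0,\dots,o_m$, a vertex $a$ for each atom, and a vertex $(a,j)$ for each argument position of $a$. There are arcs $o_0\to o_i$ for $0\leq i\leq m$ and $o_i\to o_{i+1}$ for $1\leq i<m$. For each atom $a=R(x_1,\dots,x_r)$ and each $j$, there are arcs
\[
o_{\nu(R,j)}\to(a,j),\qquad a\to(a,j),\qquad (a,j)\to x_j .
\]

Consider an isomorphism between two such graphs. It fixes $o_0$, the only vertex with a loop. The other successors of $o_0$ induce a directed path, so they are fixed as well. Apart from the $o_i$, the successors of $o_{\nu(R,j)}$ are the vertices $(a,j)$ of the $R$-atoms. Each $(a,j)$ has $a$ as its only predecessor apart from the $o_i$, and $x_j$ as its only successor. So the isomorphism restricts to an isomorphism of the skeletons. Skeletons have no duplicate atoms, so every isomorphism of skeletons has exactly one extension to the graphs. Thus the sets $G^\pm$ and their action on the slots are unchanged.
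\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) Isomorphic normal forms are equivalent. Conversely, let $Q_1,Q_2$ be equivalent satisfiable normal forms. By convexity, $Q_1$ has a valuation $h_1$ that falsifies every $\Delta$-atom over $\vars(Q_1)$ outside its constraint. In particular, $h_1$ is injective. By Lemma~\ref{lem:traces}, $Q_2$ has a valuation $h$ with the same trace, or the same set trace in the bag-set case. All variables occur in the bodies, so $g=h_1^{-1}\circ h$ maps $\vars(Q_2)$ onto $\vars(Q_1)$. By symmetry, the queries have equally many variables, and $g$ is a bijection.

By construction, $g$ maps head to head and body to body. In the bag-set case, this uses that the bodies have no duplicates. Moreover, $g$ maps each atom in the constraint of $Q_2$ to a $\Delta$-atom that is true under $h_1$, and hence belongs to the constraint of $Q_1$. By symmetry, the two constraints have equally many atoms. So $g$ is an isomorphism.

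Under the additional assumptions, normal forms are computable in polynomial time. They can be viewed as finite relational structures, with multiplicities recorded in the relation names. Isomorphism of such structures reduces to graph isomorphism~\cite{Miller79}. Unsatisfiable queries are handled separately: they are equivalent to each other and to no satisfiable query. For $\GI$-hardness, take two Boolean queries without constraints whose bodies are the symmetric edge relations of two graphs without isolated vertices. The language $\{=\}$ is convex because $\Dom$ is infinite. So the queries are equivalent iff the graphs are isomorphic.

(ii) Fix a dependency by Lemma~\ref{lem:dependency}. It involves finitely many predicates, and $k$, $\ell$, and $d$ are constants. Given a network $N$, construct $S^+$, $S^-$, and $\lambda$, and apply Lemma~\ref{lem:digraph}. This takes polynomial time. The two resulting Boolean queries use one binary symbol and $\Val$. By Lemmas~\ref{lem:identity} and~\ref{lem:defect}, they are bag equivalent if $Z(N)=0$, and not bag-set equivalent otherwise. Lemma~\ref{lem:network} gives hardness for both notions.

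(iii) We treat bag equivalence; for bag-set equivalence, use set traces throughout. Let $n$ and $m$ bound the number of variables and the size of the body of every query in the two unions. Let $\Delta$ consist of equality and the predicates in the input. Let $\mathcal T$ be the set of pairs $(\bar a,M)$ such that $\bar a$ has the length of the heads, $M$ has at most $m$ facts over the relation symbols of the input, and all values have encoding length at most $q(n+\|\Delta\|)$.

Suppose that the counts differ at some $\tau$. Then one of them is nonzero, so $\tau$ has at most $m$ facts and at most $n$ values. List these values as a tuple and replace it by a small tuple that satisfies the same $\Delta$-atoms. This defines a map $\iota$ on the values of $\tau$, which is injective because $\Delta$ contains equality. For every query in the input, $h\mapsto\iota\circ h$ is a bijection from the valuations with trace $\tau$ to those with trace $\iota\tau$. So the counts also differ at $\iota\tau\in\mathcal T$. By Lemma~\ref{lem:traces}, the unions are therefore equivalent iff~\eqref{eq:squares} holds.

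Sorting the facts gives the elements of $\mathcal T$ unique encodings of polynomial length, which are recognizable in polynomial time. The function $(Q,\tau)\mapsto\cnt_Q(\tau)$ is in $\SharpP$: guess a member of the union and a map from its variables to the values in $\tau$, and check the constraint and the trace. By the closure properties of $\GapP$, the left side of~\eqref{eq:squares} is in $\GapP$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:arithmetic}}

\begin{proof}
We use the following fact~\cite[Theorem~17.1]{Schrijver86}. If an integer system $Ax\leq b$ in $n$ variables has an integer solution, then it has one whose entries are at most $(n+1)\mu$ in absolute value, where $\mu$ is the largest absolute value of a subdeterminant of $(A\mid b)$. These subdeterminants have order at most $n+1$. So the encoding length of the solution is polynomial in $n$ and in the length of the longest coefficient, regardless of the number of inequalities.

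Given $\Delta$ and $\bar a\in\Dom^n$, write each $\Delta$-atom over $x_1,\dots,x_n$ as a comparison of an affine form with $0$. After clearing denominators, the coefficients are integers of length polynomial in $n+\|\Delta\|$. Require each form to have the sign that it has at $\bar a$. Every solution of this system satisfies the same $\Delta$-atoms as $\bar a$. Over $\Int$, replace $t>0$ by $t\geq1$ and $t<0$ by $t\leq-1$, and apply the fact. Over $\Rat$, first substitute $x_i=x_i'/x_0'$ with integer variables and $x_0'\geq1$, and multiply by $x_0'$.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:types}}

\begin{proof}
All languages in question are contained in linear arithmetic. So membership in $\CeqP$ follows from Lemma~\ref{lem:arithmetic} and Theorem~\ref{thm:main}(iii). For hardness, the following entailments violate convexity, where ${\triangleleft}\in\{<,\leq\}$ and ${\triangleright}\in\{>,\geq\}$.
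\begin{center}
\begin{tabular}{l|l}
available comparisons & entailment\\ \hline
$x\neq y$ & $\top\models x\neq y\vee x=y$\\
$x<y$ & $\top\models x<y\vee y<x\vee x=y$\\
$x\leq y$ & $\top\models x\leq y\vee y\leq x$\\
$x\neq c$ & $\top\models x\neq0\vee x=0$\\
$x\triangleleft c$ and $x\triangleright c$ & $\top\models x\triangleleft1\vee x\triangleright0$\\
$x<c$ and $x\leq c$ & $x\leq0\models x<0\vee x=0$\\
$x\triangleleft c$, over $\Int$ & $x\triangleleft1\models x\triangleleft0\vee x=0\vee x=1$\\
$x<0$ and $x\geq0$ & $\top\models x<0\vee x\geq0$
\end{tabular}
\end{center}
Together with their mirror images, they cover all cases claimed to be $\CeqP$-complete.

By symmetry, it remains to consider $\mathcal C=\emptyset$ and, over $\Rat$, the single type $x\triangleleft c$. Given a constraint $\varphi$ and finitely many atoms, group all their variables into classes by the equalities $x=y$ in $\varphi$. Call a class \emph{pinned} if $\varphi$ equates one of its variables with a constant. If a class is pinned to two constants, or to a constant that violates one of its bounds, then $\varphi$ is unsatisfiable.

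Otherwise, assign to each pinned class its constant. For any other class, let $c$ be its least upper bound in $\varphi$, or $\infty$ if it has none. Assign to it a value that is below $c$ and above all smaller constants in $\varphi$ and in the given atoms. Choose these values pairwise distinct. This assignment satisfies $\varphi$, and it satisfies one of the given atoms only if $\varphi$ entails that atom. Hence the language is convex, and satisfiability and entailment are decidable in polynomial time. Theorem~\ref{thm:main}(i) applies.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:semirings}}

\begin{proof}
Equation~\eqref{eq:polynomial} holds in every commutative semiring. By Lemma~\ref{lem:traces}, bag equivalence therefore implies equivalence over the semiring. The converse holds because bag databases are special databases over a semiring that contains $\Nat$. Now apply Corollary~\ref{cor:types} to $\{=,\neq\}$.
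\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:negation}}

\begin{proof}
For a subset $J$ of the negated atoms of $Q$, let $Q_J$ be obtained by adding the atoms of $J$ to the body without negation and dropping all negated atoms. On set databases, $Q(D)=\sum_J(-1)^{|J|}Q_J(D)$. Define $\scnt_Q=\sum_J(-1)^{|J|}\scnt_{Q_J}$, which is a $\GapP$ function. The bag-set parts of the proofs of Lemma~\ref{lem:traces} and Theorem~\ref{thm:main}(iii) apply unchanged to these signed counts, where $m$ now includes the negated atoms. This gives membership in $\CeqP$.

For hardness, carry out the construction of Theorem~\ref{thm:main}(ii) with $\varphi_0=\top$, $\varphi_1=R(y)$, and $\varphi_2=\neg R(y)$ for a new unary symbol $R$. For any fixed nonempty finite interpretation of $R$, these form a dependency as in Lemma~\ref{lem:dependency} with $c_1=c_2=1$. The two queries do not depend on that interpretation.

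If $Z(N)=0$, they therefore agree on every set database in which $R$ is nonempty. If $R$ is empty, both return $0$, because both contain a positive $R$-atom. If $Z(N)\neq0$, interpret $R$ as a singleton. Lemma~\ref{lem:defect} then yields a set database on which the queries differ.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:random}}

\begin{proof}
Let $C$ be the set of constants in the input, and let $n$ and $m$ be as in the proof of Theorem~\ref{thm:main}(iii). Form a set $C'$ by adding to $C$ a total of $n$ points from each maximal interval of $\Dom\setminus C$, or all its points if it has fewer. This takes polynomial time. Any set of at most $n$ values has an order-preserving injection into $C'$ that keeps the position of each value relative to $C$. As in the proof of Theorem~\ref{thm:main}(iii), the counts differ at some trace $(\bar a,M)$ with values in $C'$.

Since the arity is bounded, there are polynomially many facts over $C'$. By~\eqref{eq:polynomial}, $Q_1(D)(\bar a)-Q_2(D)(\bar a)$ is a nonzero polynomial of degree at most $m$ in their multiplicities. Choose these independently and uniformly from $\{1,\dots,2^j\}$, where $j$ is minimal with $2^j\geq2m$. By the Schwartz--Zippel lemma~\cite{Schwartz80}, the polynomial vanishes with probability at most $m/2^j\leq1/2$.
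\end{proof}

\end{document}
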